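# Entire functions of slow growth with one place at infinity

Claude

*Autonomous unpublished manuscript*

**Table of contents**

§1. Introduction
§2. Roots of a monic polynomial outside a lemniscate
§3. Weierstrass polynomials of a slowly growing function
§4. The level curves near the zero curve
§5. Algebraization and the straightening of embedded lines

## §1. Introduction

An algebraic curve in $\mathbf C^2$ isomorphic to $\mathbf C$ can be moved onto a coordinate axis by an automorphism of $\mathbf C^2$ (Abhyankar–Moh [2], Suzuki [15]). For closed analytic curves this is false: Forstnerič, Globevnik and Rosay [6] found embedded lines which no holomorphic automorphism straightens, and Buzzard and Fornæss [4] found one with hyperbolic complement. See [7] for later work. A closed curve is algebraic exactly when its area in the ball of radius $r$ is $O(r^2)$ [14]. Thus one is led to ask whether a non-straightenable line can exceed this bound by arbitrarily little. As far as we know, no growth condition weaker than algebraicity has been shown to exclude such lines.

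We show that it cannot, and that the same rigidity holds in every genus. A closed curve with one place at infinity and with area $O(r^2(\log r)^\theta)$, $\theta<1/2$, becomes algebraic after a holomorphic automorphism of $\mathbf C^2$. If it is an embedded line, it becomes an axis (Theorem (5.4)). More precisely, a slowly growing equation of such a curve is a polynomial in suitable global coordinates (Theorem (5.2)).

For a polynomial whose zero curve has one place at infinity, the level curves are equi-singular at infinity. This was proved by Moh [11], Ephraim [5] and A'Campo–Oka [3, Theorem (8.2)], and it is the closest precedent for our main step, Theorem (4.2). A transcendental curve has no Puiseux expansion at infinity, and its degree in a large bidisc is unbounded. So we need an estimate which does not depend on the degree. In §2 we obtain one by continuing analytically the root $P^{1/a}$ of a monic polynomial $P$; the polynomial part of this root is the approximate root of Abhyankar–Moh [1]. In §3 and §4 we apply it to Weierstrass polynomials which converge to the given function. A theorem of Nishino and Yamaguchi then provides the automorphism in §5.

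## §2. Roots of a monic polynomial outside a lemniscate

Let $D=\{|x|\le r\}$, and let $P(x,y)$ be a monic polynomial of degree $n$ in $y$ whose coefficients are holomorphic near $D$. For $\mu>0$ put
$$\Lambda(x,\mu)=\{y\in\mathbf C;\ |P(x,y)|\le\mu\}.$$
By the maximum principle, the complement of $\Lambda(x,\mu)$ is connected.

**Lemma (2.1).** *Let $a\ge2$. Assume that for every $x\in\partial D$, the number of roots of $P(x,\cdot)$ in each component of $\Lambda(x,\mu)$ is divisible by $a$. Then $P$ has a holomorphic $a$-th root on $\{|x|<r,\ |P|>\mu\}$.*

*Proof.* The integer $a$ divides $n$. So $G=y^{n/a}(P/y^n)^{1/a}$ is defined by the binomial series for $x$ near $D$ and $|P|>\mu_0$, if $\mu_0>\mu$ is large.

Let $x\in\partial D$. The winding number of $P(x,\cdot)$ along any loop outside $\Lambda(x,\mu)$ is divisible by $a$. Hence $G(x,\cdot)$ extends to the complement of $\Lambda(x,\mu)$. The extension is continuous in $(x,y)$, since a path of continuation for $x$ also serves for nearby points of $\partial D$.

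Let $\sum_{j<n}g_j(x,c)y^j$ be the polynomial which interpolates $G(x,\cdot)$ at the roots of $P(x,\cdot)-c$. Hermite's formula reads
$$\sum_{j<n}g_j(x,c)y^j=\frac1{2\pi i}\oint \frac{G(x,w)}{P(x,w)-c}\cdot\frac{P(x,w)-P(x,y)}{w-y}\,dw,$$
where the integral is taken over small circles around these roots. Thus $g_j$ is holomorphic for $x$ near $D$ and $|c|>\mu_0$. On $\partial D\times\{|c|>\mu\}$ it is continuous, and holomorphic in $c$.

We now use Hartogs' argument. Write $g_j=\sum_{k\in\mathbf Z}g_{jk}(x)c^k$, with $g_{jk}$ holomorphic near $D$. For each $t>\mu$, Cauchy's inequalities give $|g_{jk}|\le A(t)t^{-k}$ on $\partial D$, and therefore on $D$. So the series converge locally uniformly on $D\times\{|c|>\mu\}$, and
$$\sum_{j<n}g_j(x,P(x,y))\,y^j$$
is holomorphic on $\{|x|<r,\ |P|>\mu\}$. It equals $G$ where $|P|>\mu_0$. As the vertical slices are connected, its $a$-th power is $P$ everywhere. Q.E.D.

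The assumption of this lemma can be checked at one point of $\partial D$, provided that the roots are permuted cyclically and move almost rigidly.

**Proposition (2.2).** *Assume that $P(ru^n,y)=\prod_{\zeta^n=1}(y-\eta(\zeta u))$ for $|u|=1$, and that*
$$0<|\eta(\zeta u')-\eta(u')|\le 2^{1/n}\,|\eta(\zeta u)-\eta(u)| \tag{2.2.1}$$
*whenever $|u|=|u'|=1$, $\zeta^n=1$ and $\zeta\ne1$. Assume also that for some $x_0\in\partial D$, the polynomial $P(x_0,\cdot)$ has a critical value of modulus at most $\mu$. Then, for some $a\ge2$, $P$ has a holomorphic $a$-th root on $\{|x|<r,\ |P|>2\mu\}$.*

*Proof.* Let $Z$ be the component of $\Lambda(x_0,\mu)$ which contains the critical point. For $\mu'>\mu$, the component of $\{|P(x_0,\cdot)|<\mu'\}$ containing $Z$ covers a disc properly, with degree at least two. Letting $\mu'$ decrease to $\mu$, we find two roots in $Z$. Write them as $\eta(u_0)$ and $\eta(\zeta_0u_0)$, with $\zeta_0\ne1$.

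Fix $u$ with $|u|=1$. By (2.2.1), the map $\eta(\zeta u_0)\mapsto\eta(\zeta u)$ between the two sets of roots has Lipschitz constant at most $2^{1/n}$. Kirszbraun's theorem [8] extends it to a map $\psi:\mathbf C\to\mathbf C$ with the same Lipschitz constant. Then
$$|P(ru^n,\psi(y))|=\prod_\zeta|\psi(y)-\psi(\eta(\zeta u_0))|\le2\,|P(x_0,y)|.$$
So $\psi(Z)$ is a connected subset of $\Lambda(ru^n,2\mu)$ which contains $\eta(u)$ and $\eta(\zeta_0u)$.

This holds for every $u$. Hence the roots in any component of $\Lambda(x,2\mu)$, $x\in\partial D$, form a union of orbits of the group generated by $\zeta_0$. Apply Lemma (2.1), taking for $a$ the order of $\zeta_0$. Q.E.D.

Condition (2.2.1) will come from the following form of Harnack's inequality.

**Lemma (2.3).** *Let $h\ge0$ be harmonic near the annulus $e^{-\sigma}\le|u|\le e^\sigma$, where $\sigma\ge3$. On the circle $|u|=1$ we have $\max h-\min h\le14e^{-\sigma}\min h$.*

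*Proof.* Let $h_k(s)$ be the $k$-th Fourier coefficient of $h$ on $|u|=e^s$. Then $2\cosh(k\sigma)h_k(0)=h_k(\sigma)+h_k(-\sigma)$ and $|h_k(s)|\le h_0(s)$. So $|h_k(0)|\le h_0(0)/\cosh k\sigma$. Summing over $k\ne0$, we get $|h-h_0(0)|\le5e^{-\sigma}h_0(0)$ on the unit circle. The assertion follows, as $5e^{-\sigma}\le1/4$. Q.E.D.

## §3. Weierstrass polynomials of a slowly growing function

For an entire function $F$ on $\mathbf C^2$ put $M(r)=\max_{|z|\le r}|F(z)|$. We say that $F$ *grows slowly* if it is non-constant and
$$\limsup_{r\to\infty}\frac{\log\log M(r)}{\log r}<1,\qquad \liminf_{r\to\infty}\frac{\log\log M(r)}{\log\log r}<\frac32 .$$
Both inequalities hold if $\log M(r)=O((\log r)^\kappa)$ with $\kappa<3/2$.

A closed analytic curve $C\subset\mathbf C^2$ has *one place at infinity* if it has finitely many singular points and its normalization is homeomorphic to a closed connected surface with one point removed. Let $g$ be the genus of this surface, and put $p=g+\sum_z\delta(C,z)$, the sum being over the singular points.

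Throughout §3 and §4, $F$ is reduced and grows slowly, and $C=F^{-1}(0)$ has one place at infinity.

**(3.1) A sequence of bidiscs.** After a translation we have $F(0)\ne0$. There are a number $\kappa$ with $1<\kappa<3/2$ and a sequence of numbers $L\to\infty$ such that
$$\log M(e^{5L})\le(5L)^\kappa .$$
All limits are taken along this sequence, and $L$ is assumed to be large. The letters $A$ and $b$ denote positive constants independent of $L$, which may change from line to line.

Let $F=\sum H_j$ be the expansion in homogeneous polynomials. For each $j\ge1$ with $H_j\ne0$, take the discs of radius $\varepsilon j^{-2}$ in $\mathbf P^1$ around the zeros of $H_j$. The total area of all these discs is $O(\varepsilon^2)$. So, for small $\varepsilon$, we can choose unitary coordinates in which the $y$-axis lies in none of them. Then
$$H_j=c_j\prod_{i=1}^j(y-\lambda_{ji}x),\qquad|\lambda_{ji}|\le Aj^2, \tag{3.1.1}$$
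where $c_j=0$ exactly when $H_j=0$.

Put $J=\lceil(5L)^\kappa/L\rceil$. Cauchy's inequalities give $\sum_{j>J}|H_j(z)|\le1$ for $|z|\le e^{4L}$.

As in the theory of the maximal term, consider the convex function $\max_{j\le J}(\log|c_j|+js)$ of $s\in[2L,3L]$. It has at most $J+1$ linear pieces. So it is linear, say of slope $N$, on an interval $[s_0-2\lambda,s_0+2\lambda]$ with
$$\lambda=L/(4J+4)\ge bL^{2-\kappa}.$$
For $\big|\log|y|-s_0\big|\le\lambda$ and $j\le J$, we get
$$|c_jy^j|\le e^{-\lambda|j-N|}\,|c_Ny^N| .$$
Here $|c_Ny^N|\to\infty$, as $c_j\ne0$ for some fixed $j\ge1$. If moreover $|x|\le e^L$, then $H_j=c_jy^j(1+O(J^3e^{-L}))$ by (3.1.1). With $\rho=e^{s_0+\lambda}\le e^{3L}$, we conclude that
$$F=c_Ny^N(1+o(1))\qquad\text{for }|x|\le e^L,\ \ \rho e^{-2\lambda}\le|y|\le\rho. \tag{3.1.2}$$
Note that
$$1\le N\le AL^{\kappa-1},\qquad N\log 2\rho\le AL^\kappa,\qquad |c_N|\le M(1). \tag{3.1.3}$$

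On the bidisc $B=\{|x|\le e^L,\ |y|\le\rho\}$ we can now write $F=UW$. Here $U$ is a unit, and $W$ is monic of degree $N$ in $y$, with roots of modulus at most $\rho e^{-2\lambda}$. On $|y|=\rho$ we have $W=y^N(1+o(1))$. By (3.1.2) and the maximum principle,
$$U=c_N(1+o(1))\quad\text{on }B. \tag{3.1.4}$$

**(3.2) The principal component.** Take a compact connected subsurface of genus $g$, with one boundary circle, in the normalization of $C$. Choose it so that its interior contains the preimages of the singular points, and let $K\subset C$ be its image. Then $C-K$ is a smooth open cylinder.

Call $t\in[e^{L/2},e^L]$ *regular* if $W(x,\cdot)$ has simple roots for $|x|=t$. As $F$ is reduced, only finitely many $t$ are not regular. For regular $t$, let $C(t)$ be the connected component of $C\cap\{|x|\le t,\ |y|\le\rho\}$ which contains $K$. It is a branched covering of the disc $|x|\le t$, of degree at most $N$.

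**Lemma (3.2.1).** *The normalization of $C(t)$ has genus $g$ and one boundary circle.*

*Proof.* The boundary circles lie in the cylinder $C-K$. Suppose that one of them bounds a disc in this cylinder. Then $|x|\le t$ on the disc, by the maximum principle. As $C(t)$ lies on the other side of the circle, this contradicts the openness of $x$. So every boundary circle separates $K$ from infinity. Since $C(t)$ is connected, there is only one. Q.E.D.

Take a regular $t_0\ge e^{L-1}$. By the Riemann–Hurwitz formula, $x$ has at most $N+2g-1$ ramification points on the normalization of $C(t_0)$. Hence $C(t_0)$ is smooth and unramified over the complement of at most $N+A$ values of $x$. So there is an annulus
$$re^{-\ell}\le|x|\le re^{\ell},\qquad \ell\ge bL^{2-\kappa},$$
which lies in $\{e^{L/2}\le|x|\le t_0\}$, contains none of these values, and has $re^\ell$ regular.

Put $C_L=C(re^\ell)$, and let $n\le N$ be its degree. By Lemma (3.2.1), the part of $C_L$ over the annulus is connected. It has therefore an injective parametrization
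$$x=ru^n,\quad y=\eta(u),\quad e^{-\sigma}\le|u|\le e^{\sigma},\qquad\text{where }\ \sigma=\ell/n\ge bL^{3-2\kappa}. \tag{3.2.2}$$
The assumption $\kappa<3/2$ is made so that the last exponent is positive.

Over $|x|\le re^\ell$, write $W=PV$, where $P$ and $V$ are monic in $y$ and $P$ defines $C_L$. Put
$$F_L=c_NV(0,0)\,P .$$

**Proposition (3.3).** *The functions $F_L$ converge to $F$ uniformly on compact subsets of $\mathbf C^2$.*

*Proof.* By (3.1.4), it suffices to show that $V/V(0,0)\to1$.

The zeros of $V$ lie on $C-C_L$. As $C$ is connected, any compact subset of $C$ lies in $C_L$ for large $L$. So $V$ has no zero in a ball of radius $t_L$, where $t_L\to\infty$. In particular $|V(0,0)|\ge1$, since $V$ is monic. By (3.1.3), we get $\log|V/V(0,0)|\le AL^\kappa$ on the ball of radius $R=e^{L/2}$.

Fix a unit vector $v$, and let $t_i$ be the zeros of $V(tv)$ in $|t|\le R/2$. Counted with multiplicity, they are among the zeros of $F(tv)$. As $F$ has order less than one, Jensen's formula shows that at most $As^\beta$ of them lie in $|t|\le s$, where $A$ and $\beta<1$ do not depend on $v$. Hence
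$$\sum_i|t_i|^{-1}\le A\,t_L^{\beta-1}\to0 .$$

Write $V(tv)/V(0,0)=q(t)\prod_i(1-t/t_i)$. Each factor of the product has modulus at least one on $|t|=R$. So $\log|q|\le AL^\kappa$ for $|t|\le R$. Moreover $q(0)=1$, and $q$ has no zero in $|t|\le R/2$. The Borel–Carathéodory inequality gives
$$|\log q(t)|\le AL^\kappa|t|/R\qquad\text{for }|t|\le R/4 .$$
Thus both $q$ and the product tend to $1$, uniformly in $v$ and for bounded $t$. Q.E.D.

## §4. The level curves near the zero curve

By (3.1.2), $C$ is not a vertical line. So we can fix a point $z_1=(x_1,y_1)\in C$ with $F_y(z_1)\ne0$. Let $\gamma$ be a small circle around $z_1$ in the line $x=x_1$, along which $F$ has winding number one. Choose $\delta_0>0$ such that $|F|\ge3\delta_0$ on $\gamma$.

**Lemma (4.1).** *For large $L$, the function $\eta$ of (3.2.2) satisfies (2.2.1).*

*Proof.* For $\zeta^n=1$, $\zeta\ne1$, put
$$h_\zeta(u)=\log\frac{2\rho}{|\eta(\zeta u)-\eta(u)|}.$$
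These functions are harmonic and non-negative on the annulus of (3.2.2), and
$$\sum_{\zeta\ne1}h_\zeta(u)=(n-1)\log2\rho-\log|P_y(ru^n,\eta(u))| .$$

On $C_L$ we have $F_y=UVP_y$. So $\log|P_y(z_1)|\ge-AL^\kappa$, by (3.1.3) and (3.1.4). By the maximum principle on $C_L\cap\{|x|\le r\}$, the same inequality holds at some point $(ru_1^n,\eta(u_1))$ with $|u_1|=1$. Therefore $h_\zeta(u_1)\le AL^\kappa$ for every $\zeta$.

By Lemma (2.3), the oscillation of $h_\zeta$ on the unit circle is at most $AL^\kappa\exp(-bL^{3-2\kappa})$. For large $L$ this is less than $(\log2)/n$. Q.E.D.

**Theorem (4.2).** *The following assertions hold for large $L$.*

*(1) For $|x|=r$, every critical value of $F_L(x,\cdot)$ has modulus greater than $\delta_0$.*

*(2) If $|c|\le\delta_0$ and $c$ is a regular value of $F_L$, then $\Sigma_{L,c}=\{F_L=c,\ |x|\le r\}$ is a compact connected surface of genus $p$ with one boundary circle.*

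*Proof.* Suppose that (1) fails. By Lemma (4.1), we can apply Proposition (2.2) to $P$, with $\mu=\delta_0/|c_NV(0,0)|$. So $F_L$ has a holomorphic $a$-th root on $\{|x|<r,\ |F_L|>2\delta_0\}$ for some $a\ge2$. By Proposition (3.3), this set contains $\gamma$, and $F_L$ has winding number one along $\gamma$. This is a contradiction.

Let $\Delta(x,c)$ be the discriminant of $F_L-c$ with respect to $y$. By (1), it does not vanish for $|x|=r$, $|c|\le\delta_0$. So the coverings of the circle $|x|=r$ defined by $F_L=c$ are all isomorphic, and they are connected by (3.2.2). Each component of $\Sigma_{L,c}$ meets the boundary. Hence $\Sigma_{L,c}$ is connected.

The number of zeros of $\Delta(\cdot,c)$ in $|x|<r$ is also independent of $c$. For a reduced curve, this number is the total ramification of $x$ on the normalization plus twice the sum of the $\delta$-invariants. For $c=0$ it is
$$(n+2g-1)+2(p-g)=n+2p-1 .$$
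So a smooth $\Sigma_{L,c}$ has Euler number $n-(n+2p-1)=1-2p$. Q.E.D.

Neither $\delta_0$ nor $p$ depends on $L$, and so we can pass to the limit. An irreducible curve is said to be *of finite type* if its normalization is biholomorphic to a compact Riemann surface with finitely many points removed.

**Proposition (4.3).** *For all but countably many $c$ with $|c|<\delta_0$, every component of $F^{-1}(c)$ is of finite type.*

*Proof.* Let $c$ be a regular value of $F$ and of all the $F_L$; this excludes a countable set. Put $S=F^{-1}(c)$.

Let $E$ be a closed ball, centered at the origin, whose boundary is transverse to $S$. By Proposition (3.3), $S\cap E$ is diffeomorphic to $\Sigma_{L,c}\cap E$ for large $L$. By the maximum principle for $|z|^2$, every component of $\Sigma_{L,c}-E$ meets $\partial\Sigma_{L,c}$. Hence $H_2(\Sigma_{L,c},\Sigma_{L,c}\cap E)=0$, and $H_1(\Sigma_{L,c}\cap E)$ injects into $H_1(\Sigma_{L,c})$. Theorem (4.2) gives $b_1(S\cap E)\le2p$. Letting $E$ grow, we get $b_1(S)\le2p$. So each component of $S$ has finite genus and finitely many ends.

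It remains to see that the ends are punctured discs, that is, that the components are parabolic. By (3.1.2), $S\cap B$ is an $N$-sheeted branched covering of $|x|\le e^L$ which does not meet $|y|=\rho$. Put
$$\chi_L=\min\Big(1,\ 2-\frac{2\log|x|}{L}\Big)\ \text{ on }S\cap B,\qquad \chi_L=0\ \text{ on }S-B .$$
These Lipschitz functions have compact support, and they are equal to $1$ on any given compact set for large $L$. Their Dirichlet integrals are $4\pi N/L$, which tends to $0$ by (3.1.3). So every component of $S$ is parabolic. Q.E.D.

## §5. Algebraization and the straightening of embedded lines

We use the following result on entire functions of two variables.

**Theorem (5.1)** (Nishino [12], Yamaguchi [16]). *Let $F$ be a non-constant entire function on $\mathbf C^2$. Assume that the irreducible components of $F^{-1}(c)$ are of finite type for every $c$ in a set of positive logarithmic capacity. Then $F=\varphi\circ Q\circ\Phi$, where $\Phi$ is a holomorphic automorphism of $\mathbf C^2$, $Q$ is a polynomial, and $\varphi$ is an entire function of one variable.*

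Our main result is:

**Theorem (5.2).** *Let $F$ be a reduced, slowly growing entire function on $\mathbf C^2$ whose zero curve has one place at infinity. Then there is a holomorphic automorphism $\Phi$ of $\mathbf C^2$ such that $F\circ\Phi^{-1}$ is a polynomial.*

*Proof.* By Proposition (4.3) and Theorem (5.1), we have $F=\varphi\circ Q\circ\Phi$. The polynomial $Q$ is surjective, and the divisor of $F$ is reduced and irreducible. So $\varphi$ has exactly one zero, and this zero is simple.

We may assume that $Q(\Phi(0))=0$. Let $T$ be the restriction of $Q\circ\Phi$ to a line through the origin on which it is not constant. Denote maximum moduli by $M(\cdot\,;\cdot)$. Pólya's inequality [13] states that
$$M(r;\varphi\circ T)\ge M\big(b_0M(r/2;T);\varphi\big),$$
with an absolute constant $b_0>0$. As $M(r/2;T)$ grows at least linearly, the order of $\varphi$ is at most that of $F$, hence less than one. By Hadamard's factorization theorem, $\varphi$ is linear. Q.E.D.

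The known theorems on polynomials with one place at infinity now extend to slowly growing functions.

**Corollary (5.3).** *Let $F$ be a reduced, slowly growing entire function, and let $C=F^{-1}(0)$ be homeomorphic to $\mathbf C$.*

*(1) If $C$ is smooth, then $F$ is a component of a holomorphic automorphism of $\mathbf C^2$.*

*(2) If $C$ is singular, with finitely many singular points, then $F=y^k-x^l$ with coprime $k,l\ge2$ in suitable global holomorphic coordinates.*

*Proof.* Apply to the polynomial $F\circ\Phi^{-1}$ the theorem of Abhyankar–Moh and Suzuki [2,15] in case (1), and the theorem of Lin and Zaidenberg [10] in case (2). These are the same two statements for polynomials. Q.E.D.

The growth condition can be expressed in terms of the curve alone. Put
$$\nu(r)=\frac{\operatorname{Area}(C\cap\{|z|\le r\})}{\pi r^2}.$$

**Theorem (5.4).** *Let $C\subset\mathbf C^2$ be a closed analytic curve with one place at infinity. Assume that $\nu(r)=O((\log r)^\theta)$ for some $\theta<1/2$. Then a holomorphic automorphism of $\mathbf C^2$ maps $C$ onto an algebraic curve. If $C$ is smooth and simply connected, this curve can be taken to be a line.*

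*Proof.* We may assume that $0\notin C$ and $\theta\ge0$. Since $\int^\infty\nu(t)t^{-2}dt$ converges, Lelong's construction of the canonical function [9, Chapter 3] gives an entire function $F$ with divisor $C$ such that
$$\log M(r)\le A\Big(\int_0^r\frac{\nu(t)}t\,dt+r\int_r^\infty\frac{\nu(t)}{t^2}\,dt\Big).$$
The right side is $O((\log r)^{1+\theta})$. So $F$ grows slowly, and Theorem (5.2) and Corollary (5.3) apply. Q.E.D.

**Corollary (5.5).** *Let $f:\mathbf C\to\mathbf C^2$ be an injective holomorphic immersion. Assume that for some $\varepsilon>0$ and $\kappa<3/2$,*
$$|t|^\varepsilon\le|f(t)|\le\exp\big((\log|t|)^\kappa\big)\qquad\text{for large }|t| .$$
*Then $\Phi(f(t))=(t,0)$ for some holomorphic automorphism $\Phi$ of $\mathbf C^2$.*

*Proof.* The image $C$ is a closed smooth curve. After a translation and a slight change of $\varepsilon$ and $\kappa$, we may assume that $0\notin C$. By Crofton's formula, $\nu(r)$ is the mean, over the linear forms $\omega$ of norm one, of the number of zeros of $\omega\circ f$ in $\{|f|\le r\}$.

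For large $r$, these zeros lie in $|t|\le s=r^{1/\varepsilon}$. Jensen's formula on $|t|\le s^2$ bounds their number by
$$\frac{(2\log s)^\kappa-\log|\omega(f(0))|}{\log s}.$$
As $\log|\omega(f(0))|$ has a finite mean, we get $\nu(r)=O((\log r)^{\kappa-1})$. By Theorem (5.4), an automorphism maps $C$ onto the first axis. The resulting parametrization of the axis is affine, and an affine change of coordinates makes it $t\mapsto(t,0)$. Q.E.D.

**Example (5.6).** Let $h(x)=\prod_{k\ge1}(1-xe^{-k^3})$. The logarithm of its maximum modulus is $O((\log r)^{4/3})$. Let $Q(x,y)$ be a reduced polynomial with one place at infinity which depends on $y$. Then $Q(x,y+h(x))$ satisfies the assumptions of Theorem (5.2), and its zero curve is transcendental. So the theorem applies to transcendental curves of every genus, and $\Phi$ cannot in general be chosen algebraic.

The function $y^2-h(x)$ also grows slowly, and its zero curve has one end. But this curve has infinite genus, so it is not equivalent to an algebraic curve. Thus the finiteness of the genus cannot be omitted.

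**Remark (5.7).** Theorem (5.2) is false for functions of order one. The zero curve of $ye^y$ is a line, while the other level curves have infinitely many components. By [4,6], Theorem (5.4) is false without a restriction on $\nu$. We do not know whether the exponents $3/2$ and $1/2$ are the best possible, or whether the lower bound on $|f|$ in Corollary (5.5) can be replaced by properness.
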